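\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[textwidth=16.1cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\V}{\mathscr{V}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}{q_{\mathrm{bd}}}
\newcommand{\Mb}{M_{\mathrm{bd}}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

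\title{Two-dimensional Ferronematics, Bloch Walls\\ and Geodesic Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit of minimisers of the two-dimensional ferronematic energy in the super-dilute regime, for every coupling constant $\beta>0$, on every bounded Lipschitz domain, and with Dirichlet, Neumann or mixed conditions on the magnetisation. For the Dirichlet data of Canevari, Majumdar, Stroffolini and Wang, the point defects are joined by geodesics of the closed domain, and no convexity is needed. We compute the line tension exactly. It agrees with the published value if and only if $\sqrt2\beta\ge1/3$. Below this threshold the line defects are Bloch walls, across which the magnetisation rotates instead of vanishing, and the published law for the position of the defects has to be corrected.
\end{abstract}

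\section{Introduction}

A ferronematic is a nematic liquid crystal doped with magnetic nanoparticles. Brochard and de Gennes~\cite{BdG} proposed such suspensions as a way of making liquid crystals respond to weak magnetic fields. In the planar model of~\cite{Bisht}, the nematic order is recorded by a symmetric, trace-free $2\times2$ matrix $Q$ and the magnetisation by a vector $M\in\R^2$. In the super-dilute regime, the free energy is
\begin{equation}\label{energy}
\begin{gathered}
\F_\eps(Q,M):=\int_\Omega\Big(\frac12|\nabla Q|^2+\frac\eps2|\nabla M|^2+\frac1{\eps^2}f_\eps(Q,M)\Big)dx,\\
f_\eps(Q,M):=\frac14(|Q|^2-1)^2+\frac\eps4(|M|^2-1)^2-\beta\eps\,QM\cdot M+\kappa_\eps .
\end{gathered}
\end{equation}
The constant $\beta>0$ measures the coupling, and $\kappa_\eps$ normalises $\inf f_\eps$ to zero.

The limit $\eps\to0$ was first analysed by Canevari, Majumdar, Stroffolini and Wang~\cite{CMSW}, on simply connected domains and for Dirichlet data in which $M$ is aligned with $Q$ and has the preferred length. They prove that $Q$ converges to a canonical harmonic map with non-orientable point defects, and $M$ to a discontinuous field of eigenvectors. For \emph{convex} domains, their Theorem~2.1 also states that $M$ jumps along straight segments forming a minimal connection, and that the defects minimise $\W+c_\beta\LL$. Here $\W$ is the renormalised energy, $\LL$ is the length of a minimal connection, and
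\[
c_\beta:=\frac{2\sqrt2}{3}\big(1+\sqrt2\beta\big)^{3/2}.
\]
Canevari, Dipasquale and Stroffolini~\cite{CDS3} obtained the counterpart for Neumann conditions on $M$, in simply connected $C^2$ domains, with the same constant. Critical points are studied in~\cite{CDS1,CDS2,DT}. Point defects joined by lines also occur in the models of~\cite{BCDP,GMM}.

We remove the assumptions of convexity, simple connectedness and alignment of the data. For aligned Dirichlet data, the line defects are geodesics of $\Ob$, and they may include boundary layers and closed curves around the holes. We also find that the line tension is not always $c_\beta$. It equals
\begin{equation}\label{sigma}
\sigma_\beta:=\begin{cases}
2\sqrt{2\alpha}\,\big(1-\frac\alpha3\big)&\text{if }\alpha<\frac13,\\[3pt]
c_\beta&\text{if }\alpha\ge\frac13,
\end{cases}\qquad\text{where }\alpha:=\sqrt2\beta .
\end{equation}
For $\alpha<1/3$ we have $\sigma_\beta<c_\beta$, and Statement~(vi) of~\cite[Theorem~2.1]{CMSW} fails whenever there are point defects. Finally, we identify the profile of minimisers across a line defect. As a by-product, the integrality theorem of Dipasquale and Tonegawa~\cite{DT}, proved for $\alpha>1$, does not extend to $\alpha<1/3$. They had asked whether it breaks down at weak coupling.

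The one-dimensional phenomenon behind~\eqref{sigma} is well known in physics as the Ising--Bloch transition~\cite{BG,Mon,STB}, and the use of elliptic coordinates to study it is due to Ito~\cite{Ito} (see also~\cite{AM}). We borrow from~\cite{CMSW} the idea of writing $M$ in an eigenframe of $Q$, and that of splitting a jump set into trails. Lower bounds by geodesic distances go back to~\cite{Baldo,FT}, and boundary terms of our type to~\cite{ORS}.

Section~\ref{s:statement} contains the statements and Section~\ref{s:prelim} the computation of the line tension, with other preliminaries. The theorems are proved in Section~\ref{s:proof}. Section~\ref{s:examples} shows by examples that the changes to~\cite[Theorem~2.1]{CMSW} are necessary, and Section~\ref{s:concl} lists some open questions. Two appendices deal with liftings and with the potential.

\section{Statement of the main result}\label{s:statement}

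Let $\Omega\subseteq\R^2\simeq\C$ be a bounded Lipschitz domain. We call the bounded components of $\C\setminus\Ob$ its \emph{holes}. We regard $M$ as a complex number and identify $Q$, isometrically, with $q:=\sqrt2(Q_{11}+iQ_{12})$. Then $\beta QM\cdot M=\frac\alpha2\mathrm{Re}(\bar qM^2)$. We set $\lambda:=(1+\alpha)^{1/2}$.

Let $\Gamma\subseteq\partial\Omega$ be a finite union of closed arcs, possibly empty or equal to $\partial\Omega$. Let $\qb\colon\partial\Omega\to\mathbb S^1$ and $\Mb\colon\Gamma\to\C$ be Lipschitz maps. We denote by $(q^*_\eps,M^*_\eps)$ a minimiser of $\F_\eps$ subject to
\begin{equation}\label{bc}
q=\qb\quad\text{on }\partial\Omega,\qquad M=\Mb\quad\text{on }\Gamma .
\end{equation}
It exists by the direct method, and on $\partial\Omega\setminus\Gamma$ the natural Neumann condition holds for $M^*_\eps$. The total degree of $\qb$ on the oriented boundary is denoted by $2d$, so $d$ may be a half-integer. The boundary conditions of~\cite{CMSW} are the special case
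\begin{equation}\label{aligned}
\Gamma=\partial\Omega,\qquad \Mb^2=\lambda^2\qb .
\end{equation}

\paragraph{Canonical harmonic maps and the renormalised energy.}
Given distinct points $a_1,\dots,a_{2|d|}$ in $\Omega$, let $\Omega_r:=\Omega\setminus\bigcup_j\overline{B_r(a_j)}$. Let $\V$ be the set of maps $q\in W^{1,1}(\Omega,\mathbb S^1)$ with trace $\qb$ such that, for some such points, $q\in W^{1,2}(\Omega_r)$ for all small $r$, $q$ has degree $\sign d$ around each $a_j$, and
\[
\W(q):=\lim_{r\to0}\Big(\frac12\int_{\Omega_r}|\nabla q|^2\,dx-2\pi|d||\log r|\Big)<+\infty .
\]
A map $q\in\V$ is \emph{canonical harmonic} if $\operatorname{div}(q\times\nabla q)=0$ in $\Omega$. If $\Omega$ is simply connected, such a map is determined by its singular points~\cite{BBH}, and we write $\W(a_1,\dots,a_{2|d|})$ for $\W(q)$. We also need the Ginzburg--Landau energy and the core energy of~\cite{BBH}:
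\begin{gather*}
E_\eps(v;B):=\int_B\Big(\frac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4\eps^2}\Big)dx,\\
\gamma_*:=\lim_{T\to\infty}\Big(\min\big\{E_1(v;B_T)\colon v=x/|x|\text{ on }\partial B_T\big\}-\pi\log T\Big).
\end{gather*}

\paragraph{The energy of line defects.}
A \emph{lifting} of $q$ is a map $M\in BV(\Omega,\C)$ with $M^2=\lambda^2q$. By the chain rule~\cite[Theorem~3.96]{AFP}, $M$ is in $SBV$, it changes sign across its jump set $S_M$, and
\begin{equation}\label{DM}
|\mathrm DM|=\tfrac\lambda2|\nabla q|\,dx+2\lambda\,\H^1\llcorner S_M .
\end{equation}
We introduce the potentials
\begin{align*}
H(q,M)&:=\tfrac14\big(|M|^2-1-\alpha|q|\big)^2+\tfrac\alpha2\big(|q||M|^2-\mathrm{Re}(\bar qM^2)\big)\ge0,\\
h(u)&:=H(1,u)=\tfrac14(|u|^2-\lambda^2)^2+\alpha u_2^2,\qquad u=u_1+iu_2 .
\end{align*}
For a continuous weight $k\ge0$ on $\C$, let $\Phi_k(u)$ be the infimum of $\int k(V)|V'|\,dt$ over Lipschitz paths $V$ from $u$ to $\lambda$. We put $\Phi:=\Phi_{\sqrt{2h}}$. Lemma~\ref{l:metric} gives $\Phi$ in closed form and shows that $\Phi(-\lambda)=\sigma_\beta$. For a lifting $M$, whose trace is still denoted by $M$, we define
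\[
\mu_M:=\sigma_\beta\,\H^1\llcorner S_M+\Phi\big(\Mb\overline M/\lambda\big)\,\H^1\llcorner\Gamma,\qquad \J(M):=\mu_M(\Ob).
\]
Under~\eqref{aligned}, we have $\J(M)=\sigma_\beta\H^1(\Sigma(M))$, where
\[
\Sigma(M):=S_M\cup\{x\in\partial\Omega\colon M(x)\ne\Mb(x)\}.
\]

\paragraph{Minimal connections.}
A \emph{connection} for a finite set $A\subseteq\Ob$ is a finite family of Lipschitz curves in $\Ob$, made of arcs that join the points of $A$ in pairs and, possibly, of closed curves. Its length is the sum of their lengths. Two connections for $A$ together form a family of closed curves. They are \emph{homologous} (modulo two) if this family has even total winding number around each hole.

A lifting is \emph{polygonal} if it is continuous in $\Ob\setminus K$ and changes sign across $K$, where $K\subseteq\Ob$ is a finite union of closed segments that meets $\partial\Omega$ in a finite set. Assume~\eqref{aligned} and let $q$ be canonical harmonic. By Proposition~\ref{p:conn}, the sets $\Sigma(M)$ of its polygonal liftings are connections for $\{a_j\}$, and all of them lie in one homology class. A \emph{minimal connection for $q$} is a shortest element of this class, and $\LL(q)$ is its length. If $\Omega$ is simply connected, the homological constraint is void and
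\begin{equation}\label{LOmega}
\LL(q)=\LL_\Omega(a_1,\dots,a_{2|d|}):=\min_{\tau}\sum_{j=1}^{|d|}\dist_{\Ob}\big(a_{\tau(2j-1)},a_{\tau(2j)}\big).
\end{equation}
Here $\tau$ runs over permutations and $\dist_{\Ob}$ is the geodesic distance in $\Ob$.

\paragraph{The main result.}

\begin{theorem}\label{t:main}
Let $\beta>0$, let $\Omega$ be a bounded Lipschitz domain, and let $(q^*_\eps,M^*_\eps)$ minimise $\F_\eps$ subject to~\eqref{bc}. Along a subsequence, there are $q^*\in\V$, with singular points $a^*_1,\dots,a^*_{2|d|}$, and a lifting $M^*$ of $q^*$ with the following properties.
\begin{enumerate}
\item $q^*_\eps\to q^*$ strongly in $W^{1,p}(\Omega)$ for $p<2$ and in $W^{1,2}(\Omega_r)$ for all small $r$, and $M^*_\eps\to M^*$ strongly in $L^p(\Omega)$ for $p<\infty$.
\item $q^*$ is canonical harmonic, $(q^*,M^*)$ minimises $\W(q)+\J(M)$ among all $q\in\V$ and all their liftings, and
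\[
\F_\eps(q^*_\eps,M^*_\eps)=2\pi|d||\log\eps|+2|d|\gamma_*+\W(q^*)+\J(M^*)+o(1).
\]
\item Up to a set of zero length, $S_{M^*}$ is a union of straight segments, disjoint and locally finite in $\Omega$, with endpoints in $\{a^*_j\}\cup\partial\Omega$. Each $a^*_j$ is an endpoint of exactly one of them.
\end{enumerate}
If the data satisfy~\eqref{aligned}, then in addition:
\begin{enumerate}[resume]
\item Up to a set of zero length, $\Sigma(M^*)$ is the union of the curves of a minimal connection for $q^*$.
\item $q^*$ minimises $\W+\sigma_\beta\LL$ among canonical harmonic maps. In particular, if $\Omega$ is simply connected, then $\Sigma(M^*)$ consists of $|d|$ shortest paths of $\Ob$ that realise~\eqref{LOmega}, and $(a^*_1,\dots,a^*_{2|d|})$ minimises $\W+\sigma_\beta\LL_\Omega$.
\end{enumerate}
\end{theorem}

Our second result describes the inner structure of the line defects. Let $u^*_\eps:=M^*_\eps\bar n$, where $n^2=q^*_\eps/|q^*_\eps|$ (take $n=1$ where $q^*_\eps=0$). This is the magnetisation in an eigenframe of $Q^*_\eps$, and it is defined up to sign. With $Y_0:=\min\{2\sqrt\alpha,\lambda\}$, let
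\begin{equation}\label{U}
U(t):=\lambda\tanh\frac{Y_0t}{\sqrt2}+i\,\sqrt{(1-3\alpha)_+}\ \operatorname{sech}\frac{Y_0t}{\sqrt2}.
\end{equation}

\begin{theorem}\label{t:profile}
Along the subsequence of Theorem~\ref{t:main}, the following hold.
\begin{enumerate}
\item Both $\frac\eps2|\nabla M^*_\eps|^2$ and $\frac1\eps H(q^*_\eps,M^*_\eps)$ converge to $\frac12\mu_{M^*}$, weakly$^*$ as measures on $\Ob$.
\item If $\psi\in C_c(\C\setminus\{\pm\lambda\})$ satisfies $\psi(u)=\psi(-u)=\psi(\bar u)$, then
\[
\frac1\eps\psi(u^*_\eps)\,dx\rightharpoonup^*\Big(\int_\R\psi(U(t))\,dt\Big)\H^1\llcorner S_{M^*}\qquad\text{as measures in }\Omega .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha\ge1/3$ the profile $U$ passes through the origin (an Ising wall). For $\alpha<1/3$ it follows a half-ellipse and $|U|^2\ge1-3\alpha$ (a Bloch wall). In the latter case, if $\delta^2<1-3\alpha$, the set $\{|M^*_\eps|\le\delta\}$ has area $o(\eps)$ in every compact subset of $\Omega$.
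\end{remark}

\begin{remark}
For convex $\Omega$, data~\eqref{aligned} and $\alpha\ge1/3$, Theorem~\ref{t:main} gives back~\cite[Theorem~2.1]{CMSW}. For $\Gamma=\emptyset$, together with~\cite[Theorem~1]{CDS3}, it gives~\cite[Theorem~2]{CDS3} with $\sigma_\beta$ in place of $c_\beta$. The value $c_\beta$ comes from~\cite[Lemma~4.16]{CMSW}. Its proof replaces a path $V$ from $-\lambda$ to $\lambda$ by $|V|$, which no longer starts at $-\lambda$. That the lemma fails for small $\beta$ is easy to see: the half-circle $|u|=\lambda$ costs only $2\sqrt{2\alpha}\,\lambda^2$, while $c_\beta\ge2\sqrt2/3$.
\end{remark}

\begin{remark}
For $\alpha>1$ and critical points with bounded potential energy, it is proved in~\cite{DT} that the limit of $\frac1\eps H$ has density in $\frac12c_\beta\mathbb N$. Minimisers have bounded potential energy (see the proof of~\cite[Lemma~4.10]{CMSW}). By Theorem~\ref{t:profile}, their density is $\frac12\sigma_\beta$, which lies strictly between $0$ and $\frac12c_\beta$ when $\alpha<1/3$.
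\end{remark}

\section{Preliminaries}\label{s:prelim}

We begin with an exact splitting of the potential, which is proved in Appendix~\ref{a:f}.

\begin{lemma}\label{l:split}
There is a number $s_\eps$ with $1<s_\eps\le1+C\eps$ such that
\[
f_\eps(q,M)=G_\eps(|q|)+\eps H(q,M),\qquad G_\eps(\rho):=\frac14(\rho^2-s_\eps^2)^2+\frac{\eps\alpha}{4s_\eps}(\rho-s_\eps)^2 .
\]
For small $\eps$, we have $|q^*_\eps|\le2$ and $|M^*_\eps|\le R:=\max\{(1+3\alpha)^{1/2},\|\Mb\|_\infty\}$.
\end{lemma}

Accordingly, $\F_\eps=\G_\eps+\A_\eps$ is a sum of two non-negative terms,
\[
\G_\eps(q):=\int_\Omega\Big(\frac12|\nabla q|^2+\frac{G_\eps(|q|)}{\eps^2}\Big)dx,\qquad
\A_\eps(q,M):=\int_\Omega\Big(\frac\eps2|\nabla M|^2+\frac{H(q,M)}\eps\Big)dx .
\]

Next, we compute $\Phi$. Let $c:=2\sqrt\alpha$, and note that $c<\lambda$ if and only if $\alpha<1/3$. Define
\[
X(u):=\frac{|u+c|+|u-c|}2,\quad Y(u):=\frac{|u+c|-|u-c|}2,\quad P(t):=\frac1{\sqrt2}\int_0^t|\lambda^2-y^2|\,dy .
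\]
The pair $(X,Y)$ maps the closed upper half-plane homeomorphically onto $[c,\infty)\times[-c,c]$. At the wells $\pm\lambda$ it equals $(X_0,\pm Y_0)$, where $X_0:=\max\{c,\lambda\}$ and $Y_0=\min\{c,\lambda\}$.

\begin{lemma}\label{l:metric}
Every Lipschitz path $V$ satisfies, almost everywhere,
\begin{equation}\label{calib}
\sqrt{2h(V)}\,|V'|\ge|P(X(V))'|+|P(Y(V))'| .
\end{equation}
Moreover,
\begin{equation}\label{Phi}
\Phi(u)=|P(X(u))-P(X_0)|+|P(Y(u))-P(Y_0)| .
\end{equation}
In particular, $\Phi(-\lambda)=2P(Y_0)=\sigma_\beta$, and $\sigma_\beta<2P(\lambda)=c_\beta$ if $\alpha<1/3$.
\end{lemma}

\begin{proof}
Away from $\pm c$ we use local coordinates $u=c\cosh(\vartheta_1+i\vartheta_2)$. Then $X=c\cosh\vartheta_1$, $Y=c\cos\vartheta_2$, and
\[
|u|^2=X^2+Y^2-c^2,\quad c^2u_2^2=(X^2-c^2)(c^2-Y^2),\quad |du|^2=(X^2-Y^2)|d\vartheta|^2 .
\]
Since $4\alpha=c^2$, we have $4h=(X^2+Y^2-c^2-\lambda^2)^2+(X^2-c^2)(c^2-Y^2)$. Multiplying out gives
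\begin{equation}\label{sep}
4(X^2-Y^2)\,h=(X^2-c^2)(X^2-\lambda^2)^2+(c^2-Y^2)(Y^2-\lambda^2)^2 .
\end{equation}
In other words, $2h|du|^2=(A_1^2+A_2^2)|d\vartheta|^2$, where $A_1:=|dP(X)/d\vartheta_1|$ and $A_2:=|dP(Y)/d\vartheta_2|$. The Cauchy--Schwarz inequality yields~\eqref{calib}, with equality when $(|\vartheta_1'|,|\vartheta_2'|)$ is parallel to $(A_1,A_2)$. On the set $\{V=\pm c\}$ all the derivatives in~\eqref{calib} vanish almost everywhere. Integrating~\eqref{calib}, we obtain the inequality $\ge$ in~\eqref{Phi}.

Now let $u\notin\R$ satisfy $Y(u)>-Y_0$, and solve
\[
X'=-(X^2-\lambda^2)(X^2-c^2),\qquad Y'=(\lambda^2-Y^2)(c^2-Y^2)
\]
starting from $u$. The solution stays off the real axis, and $X\to X_0$, $Y\to Y_0$ monotonically. Also $|\vartheta_j'|=\sqrt2A_j$, so equality holds in~\eqref{calib}. This proves~\eqref{Phi} at $u$. By continuity, \eqref{Phi} holds wherever $Y\ge-Y_0$, and in particular at $-\lambda$. If $Y(u)<-Y_0$, we go from $u$ to $\lambda$ through $-\lambda$. As $h$ is even, this gives $\Phi(u)\le\Phi(-u)+2P(Y_0)$, which is the right-hand side of~\eqref{Phi}. Finally, $2P(Y_0)=\sqrt2(\lambda^2Y_0-Y_0^3/3)$, which is~\eqref{sigma}.
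\end{proof}

\begin{lemma}\label{l:pert}
Let $\psi$ be as in Theorem~\ref{t:profile} and let $k_t:=\sqrt{2h+2t\psi}$. As $t\to0$,
\[
\Phi_{k_t}(-\lambda)\ge\sigma_\beta+t\int_\R\psi(U(s))\,ds+o(t).
\]
\end{lemma}

\begin{proof}
The function $b:=\psi/(2h)$ is a uniformly continuous, bounded function of $(X,Y)$, and $k_t=k_0(1+tb+O(t^2))$. Take a path $V$ from $-\lambda$ to $\lambda$ whose $k_t$-length is at most $\Phi_{k_t}(-\lambda)+t^2$. Then the measure $d\ell:=k_0(V)|V'|\,ds$ has mass $\sigma_\beta+O(t)$, while $\int dP(Y(V))=\sigma_\beta$. By~\eqref{calib}, the measures $|dP(X(V))|$ and $d\ell-dP(Y(V))\ge0$ both have mass $O(t)$. Hence $X(V)\to X_0$ uniformly, and
\[
\int b\,d\ell=\int_{-Y_0}^{Y_0}b(X_0,y)P'(y)\,dy+o(1).
\]
Along $U$ we have $X=X_0$ and $Y=Y_0\tanh(Y_0s/\sqrt2)$. By~\eqref{sep}, it follows that $P(Y)'=\frac12(\lambda^2-Y^2)(Y_0^2-Y^2)=2h(U)$. So the last integral equals $\int_\R\psi(U)$. The lemma follows, because the $k_t$-length of $V$ is at least $\sigma_\beta+t\int b\,d\ell-Ct^2$.
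\end{proof}

We turn to the nematic component. We call $q\in\V$ \emph{regular} if it is locally Lipschitz in $\Ob\setminus\{a_j\}$ and, near each $a_j$, is a constant multiple of $((x-a_j)/|x-a_j|)^{\sign d}$.

\begin{lemma}\label{l:canon}
The set $\V$ is not empty. Each $q\in\V$ can be written as $q_0e^{i\varphi}$, where $\varphi\in W^{1,2}_0(\Omega)$ and $q_0$ is canonical harmonic and continuous in $\Ob\setminus\{a_j\}$. For every $\varphi\in W^{1,2}_0(\Omega)$,
\begin{equation}\label{Wsplit}
\W(q_0e^{i\varphi})=\W(q_0)+\frac12\int_\Omega|\nabla\varphi|^2\,dx .
\end{equation}
Moreover, there are $\varphi_m\to0$ in $W^{1,2}_0(\Omega)$ such that $qe^{i\varphi_m}$ is regular.
\end{lemma}

\begin{proof}
Choose a point $z_l$ in each hole. There are integers $m_l$ such that, for
\[
p:=\prod_j\Big(\frac{x-a_j}{|x-a_j|}\Big)^{\sign d}\prod_l\Big(\frac{x-z_l}{|x-z_l|}\Big)^{m_l},
\]
the map $\qb\bar p$ has degree zero on every component of $\partial\Omega$. The elements of $\V$ with singular points $a_j$ then have the form $pe^{i\phi}$, where $\phi$ has Lipschitz trace. Let $\theta$ be the polar angle around $a_j$. The integral of $\nabla\theta\cdot\nabla g$ over an annulus centred at $a_j$ vanishes for every single-valued function $g$. Therefore $\W(pe^{i\phi})$ is finite if and only if $\phi\in W^{1,2}(\Omega)$.

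Let $q_0:=pe^{i\phi_0}$, where $\phi_0$ is the harmonic function with the same trace as $\phi$. The cross term in~\eqref{Wsplit} is $\lim_{r\to0}\int_{\Omega_r}(q_0\times\nabla q_0)\cdot\nabla\varphi$. By the remark on annuli, it is continuous in $\varphi\in W^{1,2}_0$. It vanishes for $\varphi\in C^\infty_c$, hence always. For the last claim, approximate $\phi$ in $W^{1,2}$ by Lipschitz functions with the same trace. Then use that a Lipschitz function can be made constant near a point with an arbitrarily small error in $W^{1,2}$.
\end{proof}

If $M$ is a lifting of $q$ and $\varphi\in W^{1,2}_0(\Omega)$, then $Me^{i\varphi/2}$ is a lifting of $qe^{i\varphi}$ with the same jump set and the same trace. Thus
\begin{equation}\label{gauge}
\J(Me^{i\varphi/2})=\J(M).
\end{equation}
Finally, we quote the result we need from Ginzburg--Landau theory.

\begin{theorem}\label{t:GL}
Let $v_\eps\in W^{1,2}(\Omega,\C)$ have trace $\qb$ and satisfy $|v_\eps|\le1$ and $E_\eps(v_\eps;\Omega)\le2\pi|d||\log\eps|+C$. Then a subsequence converges weakly in $W^{1,p}(\Omega)$, for all $p<2$, to a map $q\in\V$. For each singular point $a_j$ of $q$ and all small $r$,
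\begin{equation}\label{core}
\liminf_{\eps\to0}\big(E_\eps(v_\eps;B_r(a_j))-\pi\log(r/\eps)\big)\ge\gamma_* .
\end{equation}
\end{theorem}

The compactness statement is~\cite[Theorem~7.1]{MRS} with target $\mathbb S^1$. That theorem allows Lipschitz, multiply connected domains and includes a weak-$L^2$ bound on $\nabla v_\eps$. Inequality~\eqref{core} is~\cite[Theorem~5.3]{AP} on the disc $B_r(a_j)$, where the Jacobians converge to $\pm\pi\delta_{a_j}$.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:profile}}\label{s:proof}

\subsection{Compactness and sharp lower bounds}

Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[\frac34,\infty)$. For a pair $(q_\eps,M_\eps)$, we write $\zeta_\eps:=\zeta(|q_\eps|)$ and define $u_\eps$ as before Theorem~\ref{t:profile}.

\begin{prop}\label{p:lower}
Let $(q_\eps,M_\eps)$ satisfy~\eqref{bc}, $|q_\eps|\le2$, $|M_\eps|\le R$ and $\F_\eps(q_\eps,M_\eps)\le2\pi|d||\log\eps|+C$. Along a subsequence, there are $q\in\V$ and a lifting $M$ of $q$ such that:
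\begin{enumerate}
\item $q_\eps\rightharpoonup q$ in $W^{1,p}(\Omega)$ for $p<2$ and in $W^{1,2}(\Omega_r)$ for small $r$, and $M_\eps\to M$ almost everywhere;
\item $\liminf(\G_\eps(q_\eps)-2\pi|d||\log\eps|)\ge\W(q)+2|d|\gamma_*$;
\item if $k$ is continuous and even and $0\le k\le C\sqrt h$, then every weak$^*$ limit $\mu$ in $\Ob$ of $\zeta_\eps k(u_\eps)|\nabla M_\eps|\,dx$ satisfies
\[
\mu\ge\Phi_k(-\lambda)\,\H^1\llcorner S_M+\Phi_k(\Mb\overline M/\lambda)\,\H^1\llcorner\Gamma ;
\]
\item every weak$^*$ limit of $\sqrt{2H(q_\eps,M_\eps)}\,|\nabla M_\eps|\,dx$ is at least $\mu_M$, and so $\liminf\A_\eps(q_\eps,M_\eps)\ge\J(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
\step1 Let $v_\eps:=q_\eps/\max\{1,|q_\eps|\}$. Since $s_\eps>1$, we have pointwise
\[
G_\eps(|q_\eps|)\ge\tfrac14(1-|v_\eps|^2)^2,\qquad|\nabla q_\eps|^2\ge|\nabla v_\eps|^2+|\nabla(q_\eps-v_\eps)|^2 .
\]
The second inequality follows from $\rho^2\ge1+(\rho-1)^2$ for $\rho\ge1$. Thus Theorem~\ref{t:GL} applies to $v_\eps$, and~\eqref{core} gives $E_\eps(v_\eps;\Omega)\ge2\pi|d||\log\eps|-C$. Using also $G_\eps(\rho)\ge\frac14(\rho-s_\eps)^2$, we obtain
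\begin{equation}\label{bounds}
\A_\eps(q_\eps,M_\eps)+\|\nabla(q_\eps-v_\eps)\|_{L^2}^2\le C,\qquad\big\||q_\eps|-1\big\|_{L^2}\le C\eps|\log\eps|^{1/2}.
\end{equation}
Hence $q_\eps$ and $v_\eps$ have the same weak limit $q$ in $W^{1,p}$. Again by~\eqref{core},
\begin{equation}\label{outer}
\frac12\int_{\Omega_r}|\nabla q_\eps|^2\,dx\le\G_\eps(q_\eps)-2\pi|d|\log(r/\eps)-2|d|\gamma_*+o(1).
\end{equation}
This gives weak convergence in $W^{1,2}(\Omega_r)$. Letting $\eps\to0$ and then $r\to0$ proves~(ii).

\step2 If $n^2=q/|q|$ and $u=M\bar n$, then $\sqrt{H(q,M)}$ is the Euclidean norm of the vector $\big(\frac12(|u|^2-1-\alpha|q|),\sqrt{\alpha|q|}\,u_2\big)$. For $|q|=1$ this norm is $\sqrt{h(u)}$. Therefore, by~\eqref{bounds},
\begin{equation}\label{Hh}
\Big\|\zeta_\eps\sqrt{h(u_\eps)}-\sqrt{H(q_\eps,M_\eps)}\Big\|_{L^2}\le C\big\||q_\eps|-1\big\|_{L^2}=o(\eps^{1/2}).
\end{equation}
As $\|\nabla M_\eps\|_{L^2}\le C\eps^{-1/2}$, the densities in~(iii) are bounded in $L^1$. For the same reason, (iv) follows from~(iii) with $k=\sqrt{2h}$ and from Young's inequality.

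\step3 For a unit vector $e$, define
\[
w^e(q,M):=\zeta(|q|)\Big(\frac{1+n\cdot e}2\,\Phi_k(u)+\frac{1-n\cdot e}2\,\Phi_k(-u)\Big).
\]
This does not depend on the sign of $n$, so it is a well-defined Lipschitz function on $\{|q|\le2,\ |M|\le R\}$. Since $|\nabla\Phi_k|\le k$ and $k$ is even and continuous, the functions $w^e_\eps:=w^e(q_\eps,M_\eps)$ satisfy
\begin{equation}\label{chain}
|\nabla w^e_\eps|\le\zeta_\eps k(u_\eps)|\nabla M_\eps|+C|\nabla q_\eps| .
\end{equation}
In particular they are bounded in $W^{1,1}(\Omega)$. If $|q|=1$ and $M^2=\lambda^2q$, the choice $n=M/\lambda$ shows that
\begin{equation}\label{wlimit}
w^e(q,M)=\tfrac12\Phi_k(-\lambda)\,(1-M\cdot e/\lambda).
\end{equation}

Take first $k=\sqrt{2h}$. Along a subsequence we have, almost everywhere, that $q_\eps\to q$, that $H(q_\eps,M_\eps)\to0$, and that $w^1_\eps$, $w^i_\eps$ converge to $BV$ functions. At such a point, every cluster value of $M_\eps$ is a square root of $\lambda^2q$, and~\eqref{wlimit} determines it uniquely. So $M_\eps$ converges almost everywhere to a lifting $M$ of $q$. This completes~(i).

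\step4 Let $k$ be as in~(iii). Then $w^e_\eps\to w^e(q,M)$ in $L^1$. We may assume that $|\nabla q_\eps|$ converges weakly in $L^{3/2}$, so the last term in~\eqref{chain} contributes only an absolutely continuous measure in the limit. By lower semicontinuity and~\eqref{wlimit},
\[
\mu\ge\Phi_k(-\lambda)\,\lambda^{-1}|M^+\cdot e|\ \H^1\llcorner S_M ,
\]
where $M^+$ is a one-sided trace. Near a point in the relative interior of $\Gamma$, extend $w^e_\eps$ outside $\Omega$ by a fixed Lipschitz extension of $w^e(\qb,\Mb)$. The extended functions do not jump across $\Gamma$, and the same argument gives
\[
\mu\ge|w^e(\qb,\Mb)-w^e(\qb,M)|\ \H^1\llcorner\Gamma .
\]
We take the supremum of these densities over a countable dense set of vectors $e$. On $S_M$, letting $e\to M^+/\lambda$ gives $\Phi_k(-\lambda)$. On $\Gamma$, letting $e\to M/\lambda$ gives $\Phi_k(\Mb\overline M/\lambda)$. This proves~(iii).
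\end{proof}

\subsection{Sharp upper bounds}

\begin{prop}\label{p:upper}
For every $q\in\V$ and every lifting $M$ of $q$,
\[
\limsup_{\eps\to0}\big(\F_\eps(q^*_\eps,M^*_\eps)-2\pi|d||\log\eps|\big)\le\W(q)+\J(M)+2|d|\gamma_* .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:canon} and~\eqref{gauge}, we may assume that $q$ is regular. By Lemma~\ref{l:poly}, we may assume that $M$ is polygonal. Its closed jump set $K$ contains the points $a_j$, because they have odd degree. Fix $\eta\in(0,1)$.

\step1 Choose $T$ and a Lipschitz map $w$ on $B_T$, equal to $x/|x|$ on $\partial B_T$, with $E_1(w;B_T)\le\pi\log T+\gamma_*+\eta$. Let $v_\eps:=q$ outside the discs $B_{T\eps}(a_j)$. In each disc, let $v_\eps$ be the rotated copy of $w((x-a_j)/\eps)$ that matches $q$, conjugated if $d<0$. For small $\eps$,
\[
E_\eps(v_\eps;\Omega)\le2\pi|d||\log\eps|+\W(q)+2|d|(\gamma_*+\eta).
\]
For a closed set $F$, write $\theta_F:=\min\{1,\dist(\cdot,F)/\eps\}$. We define
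\[
q_\eps:=\big(1+(s_\eps-1)\theta_{\partial\Omega}\big)v_\eps .
\]
We have $G_\eps(s_\eps\rho)\le\frac14(1+C\eps)(1-\rho^2)^2$. The layer $\{\theta_{\partial\Omega}<1\}$ has area $O(\eps)$ and the energy density is bounded there. Hence
\begin{equation}\label{upG}
\G_\eps(q_\eps)\le(1+C\eps)E_\eps(v_\eps;\Omega)+C\eps .
\end{equation}

\step2 Extend $\Mb$ to a Lipschitz map on $\C$, and set
\[
M^0_\eps:=\theta_\Gamma\theta_KM+(1-\theta_\Gamma)\Mb .
\]
This map equals $\Mb$ on $\Gamma$, and it equals $M$ outside the $\eps$-neighbourhood of $\Lambda:=K\cup\Gamma$. It is bounded, and $|\nabla M^0_\eps|\le C/\eps$ because $|\nabla M|\le C/\dist(\cdot,K)$.

\step3 We improve $M^0_\eps$ along most of $\Lambda$. Removing finitely many points, we split $\Lambda$ into open arcs $I$ with disjoint neighbourhoods $O_I$ such that $O_I\cap(K\cup\partial\Omega)=I$. Each $I$ is either a segment in $\Omega$, or an arc of $\Gamma$ on which $u_{\mathrm{bd}}:=\Mb\overline M/\lambda$ oscillates by at most $\eta$.

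If a path is parametrised so that $|V'|^2=2h(V)+\epsilon_0$ with $\epsilon_0>0$, then $\frac12|V'|^2+h(V)\le\sqrt{2h(V)+\epsilon_0}\,|V'|$. Hence any $p\in\C$ can be joined to $\lambda$ in finite time by a piecewise $C^1$ path with $\int(\frac12|V'|^2+h(V))\le\Phi(p)+\eta$.

Near a segment $I$, we have $M=\lambda\sign(\delta)\,n$, where $\delta$ is the signed distance from the line through $I$ and $n$ is a locally Lipschitz square root of $q$. Let $V_I$ be a path as above for $p=-\lambda$, extended by the constants $\pm\lambda$. We set $M^I_\eps:=V_I(\delta/\eps)\,n$.

Near a boundary arc $I$, let $n:=M/\lambda$ and $\delta:=\dist(\cdot,\partial\Omega)$, and let $p$ be a value of $u_{\mathrm{bd}}$ on $I$. Let $V_I=p$ on $[0,\eta]$, followed by a path as above and then by the constant $\lambda$. We set
\[
M^I_\eps:=\Big(V_I(\delta/\eps)+\Big(1-\frac\delta{\eta\eps}\Big)_+(\Mb\bar n-p)\Big)n ,
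\]
so that $M^I_\eps=\Mb$ on $I$.

Fix $\tau>0$. Choose compact subarcs $I'\subseteq I$ with $\H^1(\Lambda\setminus\bigcup I')\le\tau$, and cut-offs $\chi_I\in C_c^\infty(O_I,[0,1])$ equal to $1$ near $I'$. Our competitor is
\[
M_\eps:=M^0_\eps+\sum_I\chi_I(M^I_\eps-M^0_\eps).
\]
The pair $(q_\eps,M_\eps)$ satisfies~\eqref{bc}.

\step4 For some $T'>T+1$ independent of $\tau$, we have $M_\eps=M$ outside the $T'\eps$-neighbourhood of $\Lambda$. There $H(q_\eps,M)=O(\eps^2)$, so this region contributes $O(\eps|\log\eps|)$ to $\A_\eps$.

For small $\eps$, the density of $\A_\eps$ is everywhere at most $C_\eta/\eps$, with $C_\eta$ independent of $\tau$. The $T'\eps$-neighbourhood of $\Lambda\setminus\bigcup I'$ has area at most $2T'\tau\eps+O(\eps^2)$, so it contributes at most $2C_\eta T'\tau+o(1)$.

In the $T'\eps$-neighbourhood of $I'$, we have $M_\eps=M^I_\eps$ and $q_\eps=(1+O(\eps))n^2$. The density of $\A_\eps$ is therefore
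\[
\eps^{-1}\big(\tfrac12|V_I'|^2+h(V_I)\big)(\delta/\eps)+O(1),
\]
except in the layer $\{\delta<\eta\eps\}$ along a boundary arc. In that layer $|\Mb\bar n-p|\le2\eta$, so the density is at most $C/\eps$ with $C$ independent of $\eta$.

To integrate near $\partial\Omega$, we use that $r^{-1}dx\llcorner(\Omega\cap\{\delta<r\})\rightharpoonup^*\H^1\llcorner\partial\Omega$ as $r\to0$. Indeed, both this measure and its exterior analogue have lower limit at least $\H^1\llcorner\partial\Omega$, by lower semicontinuity of the perimeter, and their total masses add up to $2\H^1(\partial\Omega)+o(1)$ by~\cite[3.2.39]{Fed}. We conclude that
\[
\limsup_{\eps\to0}\A_\eps(q_\eps,M_\eps)\le\J(M)+C\eta+2C_\eta T'\tau .
\]
We add~\eqref{upG} and let $\tau\to0$, then $\eta\to0$.
\end{proof}

\subsection{Proof of Statements (i) and (ii): convergence and minimality}

Liftings exist by Lemma~\ref{l:poly}. So Proposition~\ref{p:upper} and Lemma~\ref{l:split} allow us to apply Proposition~\ref{p:lower} to the minimisers. Let $(q^*,M^*)$ be the limit. Comparing the lower and upper bounds, we see that it minimises $\W+\J$ and that
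\begin{equation}\label{sharp}
\G_\eps(q^*_\eps)-2\pi|d||\log\eps|\to\W(q^*)+2|d|\gamma_*,\qquad\A_\eps(q^*_\eps,M^*_\eps)\to\J(M^*).
\end{equation}
Write $q^*=q_0e^{i\varphi}$ as in Lemma~\ref{l:canon}. By~\eqref{Wsplit} and~\eqref{gauge}, minimality forces $\varphi=0$. This proves~(ii).

By~\eqref{outer}, \eqref{sharp} and weak convergence,
\[
\limsup_{\eps\to0}\frac12\int_{\Omega_r}|\nabla(q^*_\eps-q^*)|^2\,dx\le\W(q^*)+2\pi|d||\log r|-\frac12\int_{\Omega_r}|\nabla q^*|^2\,dx .
\]
As $r\downarrow0$, the left-hand side is non-decreasing and the right-hand side tends to zero. So the convergence is strong in every $W^{1,2}(\Omega_r)$. Strong convergence in $W^{1,p}(\Omega)$ follows from H\"older's inequality and the bound in $W^{1,p'}(\Omega)$ for $p<p'<2$. The claim on $M^*_\eps$ follows by dominated convergence.

\subsection{Proof of Statements (iii)--(v): the line defects}

Under~\eqref{aligned}, Proposition~\ref{p:conn} shows that the minimum of $\J$ over the liftings of a canonical harmonic map $q$ is $\sigma_\beta\LL(q)$. It also describes the minimisers. Thus (iv) and~(v) follow from~(ii).

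To prove~(iii), let $x_0\in\Omega$. Take a small disc $B$ centred at $x_0$ whose closure contains no singular point, except possibly $x_0$. For almost every radius, the two traces of $M^*$ on $\partial B$ agree and belong to $BV(\partial B)$. They then form a square root of $\lambda^2q^*$ with finitely many changes of sign. Any lifting of $q^*$ in $B$ can be glued to $M^*$ outside $B$. Hence, by~(ii) and by Proposition~\ref{p:conn} applied in $B$, the set $S_{M^*}\cap B$ is given by a shortest connection in $\overline B$. This connection pairs the points where the sign changes, together with $x_0$ if $x_0$ is singular. Since $\overline B$ is convex, it consists of segments.

These segments are disjoint. Indeed, suppose that two of them meet at $p$. By minimality, neither of the other two pairings of their four endpoints is shorter, so $p$ lies between any two of these endpoints. At least three of the endpoints differ from $p$. They would give three pairwise opposite directions at $p$, which is impossible.

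Thus, in a smaller disc around $x_0$, the jump set is a radius if $x_0$ is singular, and is empty or a diameter otherwise. This local description implies~(iii) and completes the proof of Theorem~\ref{t:main}.\qed

\subsection{Proof of Theorem~\ref{t:profile}}

Let $g_\eps:=\sqrt{\eps/2}\,|\nabla M^*_\eps|$ and $\tilde g_\eps:=(H(q^*_\eps,M^*_\eps)/\eps)^{1/2}$. By Proposition~\ref{p:lower}(iv), every weak$^*$ limit of $2g_\eps\tilde g_\eps$ is at least $\mu_{M^*}$. By~\eqref{sharp}, $\int(g_\eps^2+\tilde g_\eps^2)\to\mu_{M^*}(\Ob)$. Hence $2g_\eps\tilde g_\eps\rightharpoonup^*\mu_{M^*}$ and $\|g_\eps-\tilde g_\eps\|_{L^2}\to0$. This gives~(i).

For~(ii), note that $1-\zeta_\eps^2\le16(|q^*_\eps|-1)^2$ and $|\psi|\le Ch$. By~\eqref{bounds} and~\eqref{Hh}, the sequences $\psi(u^*_\eps)/\eps$ and $\zeta_\eps^2\psi(u^*_\eps)/\eps$ are bounded in $L^1$ and have the same weak$^*$ limits. Let $\nu$ be one of them. For small $|t|$,
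\[
\zeta_\eps k_t(u^*_\eps)|\nabla M^*_\eps|\le\frac\eps2|\nabla M^*_\eps|^2+\frac1\eps\zeta_\eps^2\,(h+t\psi)(u^*_\eps).
\]
By~(i) and~\eqref{Hh}, the right-hand side converges in $\Omega$ to $\sigma_\beta\H^1\llcorner S_{M^*}+t\nu$. Proposition~\ref{p:lower}(iii) and Lemma~\ref{l:pert} then give
\[
t\nu\ge\Big(t\int_\R\psi(U)+o(t)\Big)\H^1\llcorner S_{M^*}\qquad\text{in }\Omega .
\]
Dividing by $t$ and letting $t\to0$ from both sides identifies $\nu$.\qed

\section{Examples}\label{s:examples}

In this section we assume~\eqref{aligned}. We first show that the new line tension always moves the defects.

\begin{prop}
Let $\Omega$ be convex, $d\ne0$ and $\alpha<1/3$. Then $a^*=(a^*_1,\dots,a^*_{2|d|})$ does not minimise $\W+c_\beta\LL_\Omega$.
\end{prop}

\begin{proof}
The function $\W(a)$ is smooth, because $p$ and $\phi_0$ in the proof of Lemma~\ref{l:canon} depend smoothly on the points. Suppose that $a^*$ minimises $\W+\kappa\LL_\Omega$ for some $\kappa>0$. Let $L(a)$ be the Euclidean length of a fixed pairing that is optimal at $a^*$. Since $L\ge\LL_\Omega$, with equality at $a^*$, the point $a^*$ minimises the smooth function $\W+\kappa L$. Hence $|\nabla_{a_1}\W(a^*)|=\kappa$. This holds for $\kappa=\sigma_\beta$, so it cannot hold for $\kappa=c_\beta$.
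\end{proof}

Next, geodesics cannot be replaced by segments in any smooth, simply connected domain that is not convex.

\begin{prop}
Let $\Omega$ be smooth, simply connected and not convex, and let $\beta>0$. There are smooth data with $d=1$ for which the segment $[a^*_1,a^*_2]$ is not contained in $\Ob$.
\end{prop}

\begin{proof}
Let $F$ map the closed unit disc conformally onto $\Ob$. Choose $\xi_1,\xi_2\in\mathbb S^1$ such that $[F(\xi_1),F(\xi_2)]\not\subseteq\Ob$. Set $b_l:=(1-\delta)\xi_l$ and $\qb(F(z)):=\prod_l(z-b_l)/(1-\bar b_lz)$. This map has degree two, so a smooth $\Mb$ satisfying~\eqref{aligned} exists.

In the disc, the canonical harmonic map with singular points $z_1,z_2$ is $e^{i\phi}B/|B|$. Here $B$ is the Blaschke product with zeros $z_1,z_2$, and $\phi=2\sum_j\big(\arg(1-\bar z_jz)-\arg(1-\bar b_jz)\big)$. Since $\log|B|=0$ on the unit circle, the cross term in the energy vanishes. The renormalised energy, divided by $\pi$, is thus
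\[
\sum_j\log(1-|z_j|^2)-2\log\Big|\frac{z_1-z_2}{1-\bar z_1z_2}\Big|+2\sum_{m\ge1}\frac{|z_1^m+z_2^m-b_1^m-b_2^m|^2}m .
\]
Up to a constant that depends only on $\delta$, this equals
\[
w(z_1,z_2):=-2\log|z_1-z_2|-2\log|1-\bar z_1z_2|-\sum_j\log(1-|z_j|^2)+4\sum_{j,l}\log|1-\bar b_lz_j| .
\]
Passing to $\Omega$ adds $\pi\sum_j\log|F'(z_j)|$ to the renormalised energy. This term and $\sigma_\beta\LL_\Omega$ are bounded uniformly in $\delta$ and $z_j$. Also, $w(b_1,b_2)=6\log\delta+O(1)$.

Suppose that both $z_j$ lie at distance at least $\eta$ from $\xi_2$, and let $\delta<\eta/2$. Put $t_j:=|1-\bar b_1z_j|\in[\delta,2]$. Then $1-|z_j|^2\le2t_j$, and both $|z_1-z_2|$ and $|1-\bar z_1z_2|$ are at most $t_1+t_2$. Hence
\[
w\ge3\log(t_1t_2)-4\log(t_1+t_2)-C_\eta\ge3\log\delta-C'_\eta .
\]
The same bound holds with $\xi_1$ in place of $\xi_2$. So, as $\delta\to0$, the minimisers of $\W+\sigma_\beta\LL_\Omega$ converge to $\{F(\xi_1),F(\xi_2)\}$. Any small $\delta$ gives the required data.
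\end{proof}

Finally, closed curves and boundary layers do occur. Let $\Omega=\{1<|x|<\rho\}$ and $\qb=1$, with $\Mb=\lambda$ on the outer circle and $\Mb=-\lambda$ on the inner one. The canonical harmonic maps are $q_m=\exp(2\pi im\log|x|/\log\rho)$ for $m\in\mathbb Z$, and $\W(q_m)=4\pi^3m^2/\log\rho$. We have $\LL(q_m)=0$ for odd $m$ and $\LL(q_m)=2\pi$ for even $m$. If $\sigma_\beta\log\rho<2\pi^2$, then $q^*=1$, $M^*=\lambda$, and $\Sigma(M^*)$ is the inner circle. If $\sigma_\beta\log\rho>2\pi^2$, then $q^*=q_{\pm1}$ and there is no line defect.

\section{Conclusions}\label{s:concl}

Minimisers in the super-dilute regime are governed by $\W+\J$, for all $\beta>0$ and all bounded Lipschitz domains, and their line defects change type at $\beta=1/(3\sqrt2)$. Some questions remain open. Theorem~\ref{t:profile} describes Bloch walls in the sense of measures, and we have not shown that $M^*_\eps$ has only boundedly many zeros along them. We have not settled the integrality question of~\cite{DT} for $1/3\le\alpha\le1$. It would also be interesting to treat less dilute scalings, in which the line tension diverges and the point defects should bind in pairs.

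\appendix
\section{Liftings and connections}

Here $q\in W^{1,1}(\Omega,\mathbb S^1)$ is continuous in $\Ob$ except at finitely many points $a_j\in\Omega$, and has odd degree around each of them.

\begin{lemma}\label{l:poly}
The map $q$ has a polygonal lifting. For every lifting $M$ there are polygonal liftings $M_m$ such that $M_m\to M$ in $L^1(\Omega)$, the traces converge in $L^1(\partial\Omega)$, and $\H^1(S_{M_m})\to\H^1(S_M)$.
\end{lemma}

\begin{proof}
Cut $\Omega$ along finitely many segments into simply connected Lipschitz cells, so that the points $a_j$ lie on the cuts. (Near $\partial\Omega$, cut along the axes of local Lipschitz charts, and triangulate the remaining polygon.) In each cell $\omega$, the map $q$ has a square root $n\in W^{1,1}(\omega)$, continuous in $\overline\omega\setminus\{a_j\}$. The maps $\lambda n$ define a polygonal lifting.

Given $M$, let $\chi:=M\bar n/\lambda\in BV(\omega,\{\pm1\})$. There are piecewise affine functions $g_m$ on $\R^2$ that converge to $\chi$ strictly in $BV(\omega)$. By~\cite[Theorem~3.88]{AFP}, the traces converge in $L^1(\partial\omega)$. Put
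\[
\delta_m^2:=\|g_m-\chi\|_{L^1(\omega)}+\|g_m-\chi\|_{L^1(\partial\omega)}+1/m .
\]
For almost every $t$, the set $\{g_m=t\}\cap\overline\omega$ is a finite union of segments and points that meets $\partial\omega$ in a finite set. By the coarea formula, we can choose such a level $t_m$ with $|t_m|<1-\delta_m$ and
\[
2(1-\delta_m)\,\H^1(\{g_m=t_m\}\cap\omega)\le\int_\omega|\nabla g_m|\,dx\longrightarrow2\H^1(S_M\cap\omega).
\]
The function $\chi_m:=\sign(g_m-t_m)$ differs from $\chi$ only where $|g_m-\chi|\ge\delta_m$. So $\chi_m\to\chi$ in $L^1(\omega)$ and in $L^1(\partial\omega)$.

Define $M_m:=\lambda\chi_mn$ in each cell. This is a polygonal lifting. The length of its jump set on the cuts is the integral of $|M_m^+-M_m^-|/(2\lambda)$ over the cuts, which converges to the corresponding quantity for $M$. Hence $\limsup\H^1(S_{M_m})\le\H^1(S_M)$. The opposite inequality follows from~\eqref{DM} and lower semicontinuity.
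\end{proof}

\begin{prop}\label{p:conn}
Let $\Mb$ be a square root of $\lambda^2q$ on $\partial\Omega$, continuous except for changes of sign at the points of a finite set $Z$. Let $A:=\{a_j\}\cup Z$.
\begin{enumerate}
\item If $M$ is polygonal, then, up to a finite set, $\Sigma(M)$ is traced exactly once by a connection for $A$. All the connections obtained in this way are homologous.
\item Their homology class has a shortest element, and its length $\LL$ is the minimum of $\H^1(\Sigma(M))$ over all liftings. For every minimising $M$, the set $\Sigma(M)$ is, up to zero length, the union of the curves of a shortest element.
\end{enumerate}
\end{prop}

\begin{proof}
\step1 If $M$ is polygonal, then $\Sigma(M)$ is a finite graph whose edges are segments and boundary arcs. We claim that its vertices of odd order are exactly the points of $A$.

Along a small circle around an interior point $p$, the number of changes of sign of $M$ has the parity of the degree of $q$. So it is odd if and only if $p$ is one of the $a_j$. If $p\in\partial\Omega$, follow $M$ along a short arc in $\Omega$ around $p$, and return along $\partial\Omega$ following $\Mb$. The total number of changes of sign is even. There is one for each edge at $p$, and one more if $p\in Z$. This proves the claim.

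Such a graph splits into edge-disjoint cycles and trails, with the trails joining the points of $A$ in pairs. These form a connection.

\step2 Fix a polygonal lifting $M_0$ with connection $\mathcal C_0$, and let $\mathcal C$ be any connection for $A$. Let $w$ be the winding number function of the closed curves formed by $\mathcal C_0$ and $\mathcal C$. Then $w\in BV(\R^2,\mathbb Z)$, and $\mathrm Dw$ is the tangent vector measure of these curves, rotated by a right angle. By the area formula, the jump of $w$ at $\H^1$-almost every point is the signed number of passages through it. So $\chi:=(-1)^w$ jumps exactly where the number of passages is odd.

Suppose that $\mathcal C$ comes from a polygonal lifting $M_1$. The function $M_1/M_0$, extended by $1$ outside $\Omega$, has the same jump set as $\chi$, and both equal $1$ near infinity. They therefore coincide, so $w$ is even in the holes. This completes~(i).

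Suppose instead that $\mathcal C$ is any connection homologous to $\mathcal C_0$. Then $\chi=1$ outside $\Ob$. The lifting $M:=\chi M_0$ satisfies $\Sigma(M)=\Sigma(M_0)\,\triangle\,S_\chi$, which is contained in the union of the curves of $\mathcal C$, up to zero length. So $\H^1(\Sigma(M))$ is at most the length of $\mathcal C$.

\step3 Consider a sequence of connections in the class, with bounded length. Fix a point in each hole. A closed curve in $\Ob$ that is shorter than the distance from these points to $\Ob$ does not wind around them. Discarding such curves leaves the class unchanged, and boundedly many curves remain. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a connection. The limit lies in the same class, and length is lower semicontinuous. In particular a shortest element exists.

Now let $M$ be any lifting. Apply this argument to the connections of the liftings $M_m$ from Lemma~\ref{l:poly}. Their lengths tend to $\H^1(\Sigma(M))$, so the limit $\mathcal C$ has length at most $\H^1(\Sigma(M))$. With Step~2, this shows that $\min\H^1(\Sigma(M))=\LL$.

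If $M$ is a minimiser, then $\mathcal C$ is a shortest element and the discarded length tends to zero. Let $S$ be the union of the curves of $\mathcal C$. For every open set $O$ at positive distance from $S$, we have $\H^1(\Sigma(M_m)\cap O)\to0$. By~\eqref{DM}, lower semicontinuity and the convergence of the traces, $\H^1(\Sigma(M)\cap O)=0$. So $\Sigma(M)\subseteq S$ up to zero length. Since $\H^1(S)\le\LL=\H^1(\Sigma(M))$, the two sets agree up to zero length.
\end{proof}

\section{Proof of Lemma~\ref{l:split}}\label{a:f}

With $\rho=|q|$, expanding the square in $H$ gives
\[
f_\eps(q,M)-\eps H(q,M)=\frac14\rho^4-\Big(\frac12+\frac{\eps\alpha^2}4\Big)\rho^2-\frac{\eps\alpha}2\rho+\text{const}.
\]
Let $s_\eps$ be the unique positive root of $s^3-(1+\eps\alpha^2/2)s-\eps\alpha/2$. This cubic is negative at $1$ and positive at $1+C\eps$ for a suitable $C$. The equation for $s_\eps$ says that the polynomial above and $G_\eps$ have the same coefficient of $\rho^2$, and their other non-constant coefficients also agree. So $f_\eps$ and $G_\eps+\eps H$ differ by a constant. Both have infimum zero, hence they are equal.

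For the bounds, project $q$ and $M$ radially onto the discs of radii $2$ and $R$. This preserves~\eqref{bc} and does not increase the gradient terms. It suffices to check that it strictly decreases $f_\eps$ wherever it changes the pair. If $|q|\le3$, projecting $M$ decreases $H$, because $R^2\ge1+\alpha|q|$. Projecting $q$ afterwards decreases $f_\eps$, because $\partial f_\eps/\partial\rho\ge6-\alpha\eps R^2/2>0$ for $\rho\ge2$, $|M|\le R$ and small $\eps$. If $|q|>3$, then $f_\eps\ge G_\eps(3)$, which for small $\eps$ exceeds the projected value $G_\eps(2)+O(\eps)$.\qed

\end{document}
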